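# Completeness of centroaffine level sets in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Nardmann and Suhr proved that a locally strictly convex component of a level set of a homogeneous cubic is complete for its centroaffine metric, and asked whether this holds in higher degree. We prove that it holds in every degree and dimension. In the hyperbolic case the metric is quasi-isometric to the Hilbert metric, with explicit constants depending only on the degree. We also give a necessary and sufficient condition for completeness when the defining function is only smooth up to the boundary of the cone, and we treat inhomogeneous log-concave polynomials.

## 1. Introduction

Let $h$ be a smooth function, homogeneous of degree $k>1$, on an open cone in $\mathbb R^{n+1}$, $n\ge1$. On an open subset $\mathcal H$ of $\{h=1\}$, the *centroaffine metric* is
$$g=-\tfrac1k\,D^2h\big|_{T\mathcal H},$$
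where $D^2$ denotes the Hessian [CNS, Prop. 1.3]. The hypersurface is *hyperbolic* if $g>0$ and *elliptic* if $g<0$. In either case it is called *locally strictly convex*. It is *complete* if each component is complete for $\pm g$, and *closed* if it is a closed subset of $\mathbb R^{n+1}$.

### Known results

Cortés, Nardmann and Suhr [CNS] considered the following statement.

> $\mathcal S(n,k)$: for every homogeneous polynomial $h$ of degree $k$ on $\mathbb R^{n+1}$, every locally strictly convex component of $\{h=1\}$ is complete.

Their main theorem [CNS, Thm. 2.5] gives the case $k=3$. They also treated $k=2$ and $n=1$, and left $n\ge2$, $k\ge4$ as Open Problem 2.10. Lindemann gave two further proofs of the cubic case [L1] and records the higher-degree question as open in [L3, §2]. I know of no later solution.

Two sufficient conditions for the completeness of a closed connected hyperbolic $\mathcal H$ are known in all degrees. Put $U=\mathbb R_{>0}\mathcal H$.

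* **Regular boundary behaviour** [CNS, Thm. 1.18]. Here $h$ is smooth near $\overline U\setminus\{0\}$, $dh\neq0$ on $\partial U\setminus\{0\}$, and $-D^2h$ is positive semidefinite with one-dimensional kernel on the tangent spaces of $\partial U\setminus\{0\}$. Some condition is needed: $h=(ab/(a+b))^k$ on the quadrant $a,b>0$ defines a closed incomplete curve [CNS, §2.4].
* **Bounded cubic form.** If the cubic form is $g$-bounded and $\mathcal H$ is asymptotic to $\partial U$, then the Riemannian distance $d_g$ is bi-Lipschitz to the Hilbert distance $d_H$ (Hildebrand [H, Thm. 1.4]). The cubic form is bounded for cubic polynomials [L2]. It is also bounded on hyperbolicity cones of polynomials that are hyperbolic in Gårding's sense, because $-\log h$ is then self-concordant [G].

In the other direction, $d_g\le d_H+\log2$ holds for every hyperbolic centroaffine hypersurface that is a radial graph over a properly convex domain. This is [H, Thm. 1.1], which sharpens an inequality of Tholozan [T]. We use the normalisation
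$$d_H(x,y)=\tfrac12\log\big(M(x,y)M(y,x)\big),\qquad M(x,y)=\inf\{\lambda>0:\lambda x-y\in\overline U\}.$$

### New results

**Theorem A.** *Let $h$ be a homogeneous polynomial of degree $k\ge2$ on $\mathbb R^{n+1}$, and let $\mathcal H$ be an open subset of $\{h=1\}$ on which $g$ is definite. Then $\mathcal H$ is complete if and only if it is closed. In particular, $\mathcal S(n,k)$ is true for all $n\ge1$ and $k\ge2$.*

For the quantitative version, put
$$R_k=\sqrt{k-1}\quad(2\le k\le4),\qquad R_k=\sqrt{\tfrac23k(k^2-1)}\quad(k\ge5).$$

**Theorem B.** *Let $h$ be a homogeneous polynomial of degree $k\ge2$ and $\mathcal H$ a hyperbolic component of $\{h=1\}$. For all $x,y\in\mathcal H$,*
$$0\le\log\big(\tfrac1k\,dh_x(y)\big)\le R_k\,d_g(x,y),\tag{1}$$
$$d_H(x,y)\le R_k\,d_g(x,y)+2\log k.\tag{2}$$
*The constant in (1) is optimal for $k\le4$. There is a quartic surface $\mathcal H$ on which no inequality $d_H\le C\,d_g$ holds.*

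Together with $d_g\le d_H+\log 2$, inequality (2) shows that $d_g$ and $d_H$ are quasi-isometric, with constants independent of $n$ and of the coefficients of $h$. I do not determine the optimal constant in (1) for $k\ge5$. It lies between $\sqrt{k-1}$ and $R_k$.

The next theorem replaces regular boundary behaviour by an exact criterion.

**Theorem C.** *Let $\mathcal H\subset\mathbb R^{n+1}$ be a closed connected hyperbolic centroaffine hypersurface, and let $k>1$ be real. Suppose that the $k$-homogeneous function $h$ on $U=\mathbb R_{>0}\mathcal H$ with $h|_{\mathcal H}=1$ extends smoothly to a neighbourhood of $\overline U\setminus\{0\}$. Fix $y\in\mathcal H$. The following are equivalent.*

* *(a) $\mathcal H$ is complete.*
* *(b) At every point of $\partial U\setminus\{0\}$, some partial derivative of $h$ of order less than $k$ is nonzero.*
* *(c) The Euclidean distance from $x\in\mathcal H$ to $\partial U$ tends to $0$ as $|x|\to\infty$.*
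* *(d) There are $c,C>0$ such that $d_g(x,y)\ge c\log|x|-C$ for all $x\in\mathcal H$.*

*These conditions always hold if $k$ is not an integer.*

Thus the Hessian condition in [CNS, Thm. 1.18] can be dropped, and $\partial U$ may be singular. For integer $k$, the incomplete example above vanishes on the boundary to order exactly $k$.

Finally, homogeneity can be removed.

**Theorem D.** *Let $f$ be any real polynomial of degree $k$ on $\mathbb R^N$, and let $\Omega$ be a component of $\{f>0\}$ on which $G=-D^2\log f$ is positive definite. Then $\Omega$ is convex and contains no line, and $G$ is complete. Moreover, the Hilbert distance of $\Omega$ satisfies*
$$\tfrac1{2k}\,d_G\le d_H\le C_k(d_G+1),$$
*where $C_k$ depends only on $k$.*

**Method.** The proof in [CNS] bounds $d\log h$ on an affine section of $U$ in terms of $g$, and [CNS, §2.4] shows that no such bound holds uniformly for quartics. We use instead the functions $x\mapsto\log dh_x(y)$. Their gradients can be computed exactly, and bounded by a one-variable polynomial inequality. The general strategy of proving completeness by a gradient estimate for a height function goes back to Cheng and Yau [CY]. Here the height function is that of the conormal hypersurface.

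We use the classical inequalities of A. A. and V. A. Markov [BE, Ch. 5], rescaled as follows. If $p$ is a real polynomial of degree at most $k$ and $0\le p\le1$ on an interval of length $\ell$, then on that interval
$$|p'|\le\frac{k^2}{\ell},\qquad |p''|\le\frac{2k^2(k^2-1)}{3\ell^2}.\tag{3}$$

## 2. The main estimate

In this section $U$ is an open convex cone, and $u:U\to(0,\infty)$ is smooth and homogeneous of degree one. Put $\mathcal H=\{u=1\}$ and $h=u^k$. Since $T_x\mathcal H=\ker du_x$, we have $g=-D^2u|_{T\mathcal H}$. We assume $g>0$, but we do not assume that $\mathcal H$ is closed.

Euler's identity gives
$$du_x(x)=u(x),\qquad D^2u_x(x,\cdot)=0.$$
Hence $D^2u\le0$ on $\mathcal H$, and by homogeneity on all of $U$. So $u$ is concave. Concavity and homogeneity give
$$0<u(y)\le du_x(y),\qquad u(x+y)\ge u(x)+u(y)\qquad(x,y\in U).\tag{4}$$

For $x,y\in\mathcal H$ define
$$K(x,y)=du_x(y)=\tfrac1k\,dh_x(y),\qquad w(x,y)=\frac{y}{K(x,y)}-x .$$
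Then $K\ge1$, $K(y,y)=1$ and $w(x,y)\in T_x\mathcal H$. The point $x+w$ is the intersection of the ray through $y$ with the affine tangent hyperplane at $x$.

**Lemma 1.** *Fix $y\in\mathcal H$. The $g$-gradient of $\log K(\cdot,y)$ at $x$ is $-w$, where $w=w(x,y)$. Moreover,*
$$g_x(w,w)=k-1-k\,\frac{h\,\partial_y^2h}{(\partial_yh)^2}(x),\tag{5}$$
*where $\partial_y$ is the directional derivative along $y$.*

*Proof.* Write $K=K(x,y)$, so that $y=K\,(x+w)$. The derivative of $\log K(\cdot,y)$ along $v\in T_x\mathcal H$ is
$$\frac{D^2u_x(v,y)}{K}=D^2u_x(v,x+w)=D^2u_x(v,w)=-g_x(v,w).$$
At $x$ we also have $h=1$, $\partial_yh=kK$ and
$$\partial_y^2h=k(k-1)K^2+kD^2u_x(y,y)=kK^2\big(k-1-g_x(w,w)\big).$$
This gives (5). ∎

**Proposition 2.** *Suppose that $h$ is a polynomial, and let $R=\sqrt{\frac23k(k^2-1)}$. Then for all $x,y\in\mathcal H$,*
$$|w(x,y)|_{g_x}\le R,\qquad \log K(x,y)\le R\,d_g(x,y).\tag{6}$$
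*If $\partial_y^2h(x)\ge0$ for all $x,y\in U$, then (6) holds with $R=\sqrt{k-1}$. In all cases, $d_g$-bounded subsets of $\mathcal H$ are bounded in $\mathbb R^{n+1}$.*

*Proof.* Both $x$ and $x+w$ lie in $U$, so the segment between them does too. On this segment $du_x=1$. By (4), the polynomial $p(t)=h(x+tw)$ therefore satisfies $0<p\le1$ on $[0,1]$. Now (3) gives
$$g_x(w,w)=-\tfrac1k\,p''(0)\le\tfrac23k(k^2-1).$$
If $\partial_y^2h\ge0$, then (5) gives $g_x(w,w)\le k-1$ instead.

By Lemma 1, the function $\log K(\cdot,y)$ is $R$-Lipschitz on the connected manifold $\mathcal H$. It vanishes at $y$, which proves (6) for every pair $x,y$.

Now fix $x$ and let $y$ vary subject to $d_g(x,y)\le r$. Then $y=K\,(x+w)$ with $1\le K\le e^{Rr}$. The vector $w$ lies in the ball of radius $R$ of the fixed Euclidean space $(T_x\mathcal H,g_x)$. So $y$ stays in a bounded set. ∎

Every $w\in T_x\mathcal H$ with $x+w\in U$ has the form $w(x,y)$. Hence (6) also shows that the section $U\cap(x+T_x\mathcal H)$ is bounded. Since this section meets every ray of $U$, the cone $\overline U$ contains no line.

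## 3. Proof of Theorem A

**Lemma 3.** *Let $f$ be a polynomial and $\Omega$ a component of $\{f>0\}$ on which $D^2\log f\le0$. Then $\Omega$ is convex.*

*Proof.* The set of pairs $(x,y)\in\Omega\times\Omega$ with $[x,y]\subset\Omega$ is nonempty and open. On such a segment $f\ge\min(f(x),f(y))$. This inequality passes to limits, so the set is also closed in the connected space $\Omega\times\Omega$. ∎

The level set $\{h=1\}$ is a closed embedded hypersurface. So its open subset $\mathcal H$ is closed exactly when it is a union of components of $\{h=1\}$.

**Complete implies closed** (as in [CNS, Prop. 1.8]). Suppose that a component $\mathcal H_0$ of $\mathcal H$ is not a component of $\{h=1\}$. Then there is a smooth path $\gamma:[0,1]\to\{h=1\}$ with $\gamma([0,1))\subset\mathcal H_0$ and $\gamma(1)\notin\mathcal H_0$. It has finite length because $D^2h$ is continuous. So $\mathcal H_0$ is incomplete.

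For the converse, we may assume that $\mathcal H$ is a component of $\{h=1\}$. Then $U=\mathbb R_{>0}\mathcal H$ is a component of $\{h>0\}$, and $h=0$ on $\partial U$. Put $u=h^{1/k}$ on $U$.

**The hyperbolic case.** Here $D^2u\le0$ on $U$, hence $D^2\log h\le0$. By Lemma 3, $U$ is convex. By Proposition 2, a $d_g$-Cauchy sequence is bounded in $\mathbb R^{n+1}$. Since $\mathcal H$ is closed and embedded, a subsequence converges in $\mathcal H$. Hence the whole sequence converges.

**The elliptic case.** We show that $\mathcal H$ is compact. Here $D^2u\ge0$ on $U$. Extend $u$ by zero to a continuous function on $\mathbb R^{n+1}$.

This extension is convex. Indeed, on any segment let $l\ge0$ be the affine function that agrees with $u$ at the endpoints. Suppose that $u-l$ has a positive maximum. Every maximum point lies in $U$, so $u-l$ is convex near it, and therefore constant near it. The set of maximum points is then open and closed in the segment. This is impossible, since it omits the endpoints.

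Thus $u$ is locally Lipschitz, and the complement $\{u=0\}$ of $U$ is convex. Let $z\in\partial U$. A supporting hyperplane of $\{u=0\}$ at $z$ gives an open linear half-space $W$ with $z+W\subset U$. For $v\in W$,
$$h(z+tv)=u(z+tv)^k=O(t^k)\qquad(t\downarrow0).$$
The coefficient of $t^{k-1}$ on the left is $(\partial_zh)(v)$. So the polynomial $\partial_zh$ vanishes on $W$, and hence identically. For $x\in\mathcal H$ this gives $z\in T_x\mathcal H$ and $g_x(z,z)=0$, so $z=0$.

Since $\mathbb R^{n+1}\setminus\{0\}$ is connected, it equals $U$. Therefore $\mathcal H$ is a radial graph over the unit sphere, and is compact. ∎

## 4. Proof of Theorem B

As shown above, $U=\mathbb R_{>0}\mathcal H$ is convex, $\overline U$ contains no line, and $h=0$ on $\partial U$.

**Proof of (1).** For $k\ge5$ this is Proposition 2. For $k\le4$ it suffices to show that $\partial_y^2h(x)\ge0$ for $x,y\in U$.

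Take a two-dimensional subspace containing $x$ and $y$. In suitable linear coordinates $(a,b)$ it meets $U$ in the quadrant $a,b>0$. On this subspace $h=ab\,q(a,b)$, where $q$ is homogeneous of degree $k-2$ and positive on the quadrant. It is enough to show that $q$ has nonnegative coefficients. This is clear for $k\le3$.

For $k=4$, write $q=\alpha a^2+\beta ab+\gamma b^2$. Positivity gives $\alpha,\gamma\ge0$, and it gives $\beta\ge0$ if $\alpha\gamma=0$. If $\alpha\gamma>0$, rescale $a$ and $b$ so that $\alpha=\gamma=1$. Then
$$h(1+t,1-t)=2+\beta-2\beta t^2+O(t^4),$$
and concavity of $h^{1/4}$ forces $\beta\ge0$.

**Proof of (2).** Let $x\ne y$, and put $K=K(x,y)$ and $w=w(x,y)\ne0$. The line $x+tw$ meets $U$ in a bounded interval $-a<t<b$, with $a>0$ and $b>1$. On $[-a,b]$ the polynomial $p(t)=h(x+tw)$ takes values in $[0,1]$, with $p(-a)=0$ and $p(0)=1$. By (3),
$$1\le\frac{ak^2}{a+b}\le\frac{ak^2}{a+1},\qquad\text{so}\qquad 1+\frac1a\le k^2 .$$
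Moreover,
$$K\Big(1+\frac1a\Big)x-y=\frac Ka\,(x-aw)\in\overline U .$$
Hence $M(x,y)\le k^2K(x,y)$. The same holds with $x$ and $y$ exchanged, and (2) follows from (1).

**Optimality.** Let $h=a^{k-1}b$ on the quadrant, so that $\mathcal H$ is the curve $\gamma(t)=(e^{-t},e^{(k-1)t})$. Differentiating $u(\gamma)=1$ twice gives
$$g(\dot\gamma,\dot\gamma)=du_\gamma(\ddot\gamma)=\frac{k-1}k+\frac{(k-1)^2}k=k-1 .$$
For $t>0$ we therefore have
$$d_g(\gamma(0),\gamma(t))=t\sqrt{k-1},\qquad K(\gamma(0),\gamma(t))\ge\tfrac1k\,e^{(k-1)t}.$$
So for every $k$, the constant in (1) must be at least $\sqrt{k-1}$, even if an additive error is allowed.

**The quartic surface.** Let
$$h=a^2c^2-b^2c^2-b^4,\qquad U=\Big\{c>0,\ a>\sqrt{b^2+b^4/c^2}\Big\}.$$
Since $h\le0$ where $ac=0$, the connected set $U$ is a component of $\{h>0\}$. Put $s=b^2/c$, which is a nonnegative convex function for $c>0$. Then
$$-\log h=-2\log c+\Lambda(a,b,s),\qquad \Lambda=-\log(a^2-b^2-s^2).$$
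The function $\Lambda$ has positive definite Hessian on the Lorentz cone, and $\partial_s\Lambda\ge0$ for $s\ge0$. By the chain rule,
$$-D^2\log h\ \ge\ \frac{2\,dc^2}{c^2}+D^2\Lambda\big((da,db,ds),(da,db,ds)\big)>0 .$$
On $\mathcal H=U\cap\{h=1\}$ this form restricts to $4g$. So $\mathcal H$ is a hyperbolic component of $\{h=1\}$.

At $x=(1/c,0,c)\in\mathcal H$, the vector $v=(0,1,0)$ is tangent, and
$$h(x+tv)=1-c^2t^2-t^4 .$$
Thus $g_x(v,v)=c^2/2$. The line $x+tv$ leaves $U$ at $t=\pm t_0$ with $t_0<1$, so the Hilbert norm of $v$ is $1/t_0>1$. Letting $c\to0$ rules out every inequality $d_H\le C\,d_g$. ∎

## 5. Proof of Theorem C

By [CNS, Prop. 1.10], $U$ is an open convex cone and scalar multiplication $\mathbb R_{>0}\times\mathcal H\to U$ is a diffeomorphism. So (4) and Lemma 1 apply to $u=h^{1/k}$.

By (4), $u$ is bounded on bounded sets. Suppose that $z_i\to z\in\partial U$ and $u(z_i)\to c>0$. Closedness would give $z/c\in\mathcal H\subset U$, which is false. So $u$ extends continuously by $0$ to $\partial U$, and the second inequality in (4) holds on $\overline U$.

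Put $m=\lceil k\rceil\ge2$ and $S=\{z\in\overline U:|z|=1\}$. In this section, $c$ and $C$ denote positive constants depending on $h$, $k$ and $y$. We use the elementary estimate
$$|Q^{(j)}(0)|\le C_m\big(\sup|Q|+\sup|Q^{(m)}|\big)\qquad(Q\in C^m[0,1],\ 0\le j\le m).\tag{7}$$
For $j=m$ it is trivial. For $j<m$, note that the Taylor polynomial of $Q$ of degree $m-1$ is bounded on $[0,1]$ by the bracket, and that all norms on such polynomials are equivalent.

**Step 1: a gradient bound.** This step uses none of (a)–(d). For $z\in S\cap U$ put
$$\kappa=du_z(y)\ge1,\qquad \tau=\frac{u(z)}\kappa,\qquad Q(s)=\frac{h(z+s\tau y)}{h(z)}\quad(0\le s\le1).$$
By (4), $u(z+s\tau y)\le(1+s)u(z)$, so $0<Q\le2^k$.

The points $z+s\tau y$ lie in the fixed compact set $S+[0,\max_Su]\,y\subset\overline U\setminus\{0\}$, on which $\partial_y^mh$ is bounded. Since $\tau\le u(z)$ and $m\ge k$,
$$|Q^{(m)}|\le C\tau^mu(z)^{-k}\le Cu(z)^{m-k}\le C .$$
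Now (7) gives
$$|\partial_y^jh(z)|\le C\,u(z)^{k-j}\kappa^j\qquad(0\le j\le m).\tag{8}$$

We have $\partial_yh(z)=k\,u(z)^{k-1}\kappa$. So the case $j=2$ of (8) shows that $h\,\partial_y^2h/(\partial_yh)^2$ is bounded on $S\cap U$. This quotient is homogeneous of degree zero, so it is bounded on $\mathcal H$. Lemma 1 then gives
$$\log K(x,y)\le C\,d_g(x,y)\qquad(x\in\mathcal H).\tag{9}$$

**Step 2: (b) implies (a), (c) and (d).** We first claim that
$$\sigma(z)=\max_{0\le j\le m-1}|\partial_y^jh(z)|$$
is positive on $S$. If $\sigma(z)=0$, then $z\in\partial U$ and $h(z+ty)=O(t^m)$ as $t\downarrow0$. Given $v\in U$, choose $\lambda>0$ with $\lambda y-v\in U$. By (4),
$$0<h(z+tv)\le h(z+t\lambda y)=O(t^m).$$
So $\partial_v^jh(z)=0$ for all $j<m$ and all $v$ in the open set $U$. Hence all partial derivatives of $h$ of order less than $m$ vanish at $z$. This contradicts (b) and proves the claim. By compactness, $\sigma\ge c$ on $S$.

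Let $x\in\mathcal H$ and apply (8) to $z=x/|x|$. Here $u(z)=1/|x|$ and $\kappa=K(x,y)\ge1$. For some $j\le m-1$ we obtain
$$|x|^{k-j}\le C\,K(x,y)^j\le C\,K(x,y)^{m-1}.$$
For $|x|\ge1$ it follows that
$$K(x,y)\ge c\,|x|^\theta,\qquad \theta=\frac{k-m+1}{m-1}>0.\tag{10}$$
For $|x|\le1$ the same holds, with $c\le1$, because $K\ge1$.

Inequalities (9) and (10) give (d). Condition (d) implies (a), since Cauchy sequences are then bounded and $\mathcal H$ is closed.

To prove (c), let $0<\delta<\operatorname{dist}(x,\partial U)$. Then $x-\delta y/|y|\in U$. Applying $du_x$ and using (4) gives $\delta K(x,y)<|y|$. By (10), $\operatorname{dist}(x,\partial U)\le C|x|^{-\theta}$.

**Step 3: if (b) fails, then $k$ is an integer and (a), (c), (d) fail.** Suppose that all derivatives of $h$ of order less than $k$ vanish at $z\in\partial U\setminus\{0\}$. Then $h(z+ty)=t^mA(t)$ with $A$ smooth on $[0,1]$. By (4), $h(z+ty)\ge t^k$. This forces $k=m$ and $A\ge1$. Therefore
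$$\varphi(t)=u(z+ty)=t\,A(t)^{1/k}$$
is smooth on $[0,1]$, and $t\le\varphi(t)\le C_0t$ for some $C_0$.

The curve $\gamma(t)=(z+ty)/\varphi(t)$, $0<t\le1$, lies in $\mathcal H$ and tends to infinity as $t\downarrow0$. Its velocity is $\dot\gamma=(y-\varphi'\gamma)/\varphi$. The Hessian $D^2u$ annihilates the radial direction and is homogeneous of degree $-1$. Hence
$$g(\dot\gamma,\dot\gamma)=-\frac{D^2u_\gamma(y,y)}{\varphi^2}=-\frac{\varphi''}{\varphi}=O(1/t).$$
So $\gamma$ has finite length, and (a) and (d) fail.

Finally, $\gamma(t)\in y/C_0+\overline U$. Since $U+\overline U\subset U$, we get
$$\operatorname{dist}(\gamma(t),\partial U)\ge\operatorname{dist}(y/C_0,\partial U)>0 .$$
So (c) fails. ∎

## 6. Proof of Theorem D

By Lemma 3, $\Omega$ is convex. It contains no line, because a positive polynomial $p$ on $\mathbb R$ attains its minimum, and there $(\log p)''\ge0$. So $\Omega$ is properly convex, and its closed Hilbert balls are compact. In this section $C$ denotes constants depending only on $k$.

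Let $F=-\log f$. The role of $K$ is now played by the Bregman divergence
$$B(x,y)=F(y)-F(x)-dF_x(y-x)\ge0 .$$
Differentiation in $x$ shows that the $G$-gradient of $B(\cdot,y)$ at $x$ is $x-y$.

Let $x\neq y$ and put
$$v=y-x,\qquad p(t)=\frac{f(x+tv)}{f(x)},\qquad \lambda=p'(0),\qquad L=\max(1,\lambda).$$
The line $x+tv$ meets $\Omega$ in an interval $-a<t<1+b$, with $a,b\in(0,\infty]$. By definition,
$$d_H(x,y)=\tfrac12\log\big[(1+1/a)(1+1/b)\big].$$

Log-concavity gives $0<p(t)\le e^{\lambda t}$ on $[0,1]$. Hence $q(s)=p(s/L)$ satisfies $0<q\le e$ on $[0,1]$, and so all coefficients of $q$ are bounded by $C$. This has three consequences.

1. We have $G_x(v,v)=L^2\big(q'(0)^2-q''(0)\big)\le CL^2$.
2. We have $L\le C(1+B(x,y))$. This is trivial if $\lambda\le1$. If $\lambda>1$, then $p(1)=q(L)\le CL^k$, so
$$B(x,y)=\lambda-\log p(1)\ge L-k\log L-C\ge\tfrac12L-C .$$
3. We have $1/a\le CL$. Indeed, $q(0)=1$, so $q$ has no zero with $|s|<1/C$, whereas $q(-aL)=0$ if $a<\infty$.

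By 1 and 2, the gradient of $\log(1+B(\cdot,y))$ has $G$-norm at most $C$. This function vanishes at $y$, so
$$\log(1+B(x,y))\le C\,d_G(x,y).$$
By 2 and 3, it follows that $\log(1+1/a)\le C\,d_G(x,y)+C$. Exchanging $x$ and $y$ gives the same bound for $b$. Thus $d_H\le C(d_G+1)$. In particular, $d_G$-bounded sets are relatively compact in $\Omega$, and $G$ is complete.

For the remaining inequality, let $v$ now be any vector with $x\pm v\in\overline\Omega$, and define $p$ by the same formula. Then $p(t)p(-t)=r(t^2)$ for a polynomial $r$ of degree at most $k$. Log-concavity gives $0\le r\le1$ on $[0,1]$. By (3),
$$G_x(v,v)=-r'(0)\le k^2 .$$
For an arbitrary $v\ne0$, let the line $x+tv$ meet $\Omega$ in $-t_-<t<t_+$. Rescaling $v$ gives
$$|v|_G\le\frac{k}{\min(t_-,t_+)}\le2k\cdot\frac12\Big(\frac1{t_-}+\frac1{t_+}\Big).$$
The right side is $2k$ times the Hilbert norm of $v$. Integrating along segments gives $d_G\le2k\,d_H$. ∎

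## 7. Consequences

**Global hyperbolicity.** For a closed connected hyperbolic $\mathcal H$, the Lorentzian metric $-\frac1kD^2h$ on $U$ is globally hyperbolic if and only if $\mathcal H$ is complete [CNS, Prop. 1.16]. By Theorem A, it is therefore globally hyperbolic for every homogeneous polynomial $h$. This extends [CNS, Thm. 2.7] from cubics to hyperbolic components in all degrees. In the setting of Theorem C, global hyperbolicity is equivalent to condition (b).

**Complete Kähler metrics.** In the setting of Theorem D, the Kähler metric
$$\sum_{i,j} G_{ij}(y)\,(dx^idx^j+dy^idy^j)$$
on the tube $\mathbb R^N+i\Omega$ is complete. Indeed, a curve of finite length projects into a compact subset of $\Omega$, and over such a subset the metric is uniformly comparable to the Euclidean one.

**Kähler cones.** Let $X$ be a compact Kähler manifold of dimension $k\ge2$, let $U$ be its Kähler cone, and let $h(\alpha)=\int_X\alpha^k$. The Hodge–Riemann relations give $g>0$. Also $\partial_\beta^2h(\alpha)=k(k-1)\int_X\alpha^{k-2}\beta^2>0$ for $\alpha,\beta\in U$. Proposition 2 does not require closedness, so it gives
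$$d_g(\alpha,\beta)\ge\frac1{\sqrt{k-1}}\,\log\int_X\alpha^{k-1}\beta$$
for Kähler classes with $h(\alpha)=h(\beta)=1$. It also shows that every unbounded path of such classes has infinite length. This complements Magnússon's length estimate [M, §4], which concerns paths along which the volume tends to $0$ or $\infty$.

## References

[BE] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Graduate Texts in Mathematics 161, Springer, 1995.

[CY] S.-Y. Cheng and S.-T. Yau, Complete affine hypersurfaces. I. The completeness of affine metrics, *Comm. Pure Appl. Math.* 39 (1986), 839–866.

[CNS] V. Cortés, M. Nardmann and S. Suhr, Completeness of hyperbolic centroaffine hypersurfaces, *Comm. Anal. Geom.* 24 (2016), 59–92; arXiv:1407.3251. Numbering follows the version dated 6 June 2016.

[G] O. Güler, Hyperbolic polynomials and interior point methods for convex programming, *Math. Oper. Res.* 22 (1997), 350–377.

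[H] R. Hildebrand, Optimal inequalities between distances in convex projective domains, arXiv:2005.05867.

[L1] D. Lindemann, *Structure of the class of projective special real manifolds and their generalisations*, Dissertation, Universität Hamburg, 2018.

[L2] D. Lindemann, Properties of the moduli set of complete connected projective special real manifolds, arXiv:1907.06791.

[L3] D. Lindemann, Special geometry of quartic curves, arXiv:2206.12524.

[M] G. Þ. Magnússon, The geometry of Kähler cones, arXiv:1211.6934.

[T] N. Tholozan, Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into PSL(3,ℝ), *Duke Math. J.* 166 (2017), 1377–1403.
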